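\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\HH}{{\mathrm H}}
\renewcommand{\P}{{\mathbb P}}

\newtheorem{sub}{}[section]

\begin{document}

\title[Babylonian towers and affine cones]{A short proof of the Babylonian
tower theorem for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Babylonian tower theorem of I.~Biswas, I.~Coand\u{a} and
G.~Trautmann (2009) from one elementary lemma on graded principal bundles,
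applied twice. The proof uses no structure theory of algebraic groups and no
splitting criterion for vector bundles. It works for every linear algebraic
group in every characteristic, and it improves the numerical bound.
\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field and $G$ is a linear algebraic
group over $k$, that is, a smooth affine group, possibly disconnected.
Principal bundles are locally trivial in the \'etale topology. We say that a
principal $G$-bundle $\ke$ over $\P_n$ is \textit{split} if its structure
group can be reduced to a maximal torus. All bundles over a point are trivial,
so we assume $n\geq 1$. We write $\widehat{\ke}$ for the pull back of $\ke$ to
$k^{n+1}\smallsetminus\{0\}$. Splitting can be detected at the missing origin:

\vskip3mm
{\bf Proposition 1:}\quad
\textit{If $\widehat{\ke}$ extends to a principal $G$-bundle over the affine
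space $k^{n+1}$, then $\ke$ is split.}
\vskip3mm

This is essentially known from the classification of $\Gm$-equivariant bundles
over affine space, see Wedhorn \cite{w}, who relies on work of Alper, Hall and
Rydh, and \cite[Lemma 5.2.2]{bcs}. Those papers use it to classify principal
bundles over $\P_1$. A direct proof is given in Section \ref{pprop}. Put
\[
h(\ke)=\sum_{i>0}\dim \HH^1(\P_n,\ad(\ke)(-i)),
\]
where $\ad(\ke)$ is the adjoint bundle, and view $\P_n$ as a linear subspace of
$\P_{n+m}$. Our main result is the following.

\vskip3mm
{\bf Theorem 1:}\quad
\textit{Suppose that a principal $G$-bundle $\ke$ over $\P_n$ is the
restriction of a principal $G$-bundle over $\P_{n+m}$, where $m\geq 0$ and
$n+m\geq h(\ke)$. Then $\ke$ is split.}
\vskip3mm

This contains the theorem of Biswas, Coand\u{a} and Trautmann
\cite[Theorem 1]{bct}, who assume that $m>h(\ke)$ and, in positive
characteristic, that $G$ is reductive. For vector bundles the tower theorem
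goes back to Barth and Van de Ven \cite{bv}, Tyurin \cite{t} and Sato
\cite{s}. Effective versions are given in \cite{fl}, \cite{ct} and \cite{c1};
see also \cite{c2}.

The proof in \cite{bct} rests on the Zariski local triviality of principal
bundles over $\P_n$, on non-abelian cohomology, and on a lemma of Kempf
\cite{k}, which splits the adjoint bundle by way of Horrocks' criterion.
Harder--Narasimhan reductions and Levi decompositions are then needed to get
back from $\ad(\ke)$ to $\ke$. None of these tools is used below. We prove one
lemma on extending isomorphisms. A first application shows that
$\widehat{\ke}$ extends over the origin, and a second one gives Proposition 1.

Two ideas in the proof are borrowed. Killing obstructions by adding equations,
degree by degree, is the method of Coand\u{a} and Trautmann \cite{ct}, used
also in \cite{bct}. The gluing in Section \ref{pthm} adapts a trick of Mohan
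Kumar \cite{mk}, who compares the projections from two different points; see
\cite[Section 3]{bct}. What we add is to run both on the affine cone. There the
grading makes a formal isomorphism of principal bundles algebraic, and all
translations are available as parameters. In particular $m=0$ is allowed, and
we obtain:

\vskip3mm
{\bf Theorem 2:}\quad
\textit{Every non-split principal $G$-bundle $\ke$ over $\P_n$ satisfies
$h(\ke)\geq n+1$. For $n\geq 3$, equality holds for the frame bundle of the
tangent bundle.}
\vskip3mm

That $h(\ke)=0$ forces $\ke$ to split was shown in \cite{mk} for vector
bundles and in \cite[Theorem 2]{bct} for reductive groups.

\section{Some graded deformation theory}

Finite dimensional vector spaces are regarded as affine spaces on which $\Gm$
acts by scalar multiplication. An action of $\Gm$ on a $k$-scheme $X$ of finite
type defines a $\mathbb Z$-grading of $\ko(X)$, normalised so that linear forms
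have degree $1$. The sections and the cohomology of an equivariant vector
bundle are graded likewise. A \textit{graded $G$-bundle} over $X$ is a
principal $G$-bundle together with a lift of the action of $\Gm$ which commutes
with the right action of $G$. For example, $\widehat{\ke}$ is graded in a
natural way.

We first note that the lifting property of smooth algebras respects gradings.

\begin{sub}\label{lift}{\bf Lemma:}\quad
Let $B$ be a $\mathbb Z$-graded ring, $I\subset B$ a homogeneous ideal with
$I^2=0$, and $A$ a graded smooth $B$-algebra. Then every graded $B$-algebra
homomorphism $A\to B/I$ has a graded lift $A\to B$. The $B$-derivations
$A\to I$ of degree $0$ act simply transitively, by addition, on the set of
these lifts.
\end{sub}

\begin{proof}
By smoothness there is a lift $\psi$, possibly not graded. For $a\in A_d$ write
$\psi(a)=\psi_0(a)+\delta(a)$, where $\psi_0(a)$ is the component of degree
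$d$. Then $\delta(a)\in I$. For $b\in A_e$ we therefore have
\[
\psi(ab)=\psi_0(a)\psi_0(b)+\psi_0(a)\delta(b)+\delta(a)\psi_0(b),
\]
and the last two terms have no component of degree $d+e$. So
$\psi_0(ab)=\psi_0(a)\psi_0(b)$, and $\psi_0$, extended additively, is a graded
lift. Since $I^2=0$, the lifts are exactly the sums of $\psi_0$ and a
$B$-derivation $A\to I$. This gives the second assertion.
\end{proof}

Now let $V$ and $M$ be finite dimensional vector spaces, let
$W\subset V\times M$ be a $\Gm$-invariant open subset, and put
$Z=W\cap(V\times\{0\})$. We assume that
\[
Z=V\smallsetminus\{0\}\ \text{ with }\dim V\geq 2,
\qquad\text{or}\qquad Z=V=\{0\}.
\]
In both cases $\ko(Z)=k[V]$, and $Z$ has a finite cover $(U_a)$ by invariant
affine open subsets. Let $R=k[M]$, and let $\fm\subset R$ be the ideal of the
origin.

\begin{sub}\label{ext}{\bf Lemma:}\quad
Let $\ka$ and $\kb$ be graded $G$-bundles over $W$ which are isomorphic, as
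graded bundles, over $Z$. Put $\kt=\ad(\ka|Z)$ and
$h_i=\dim\HH^1(Z,\kt)_{-i}$, and assume that $h=\sum_{i>0}h_i$ is finite. Then
there is a closed subscheme $C\subset M$, defined by at most $h$ forms of
positive degree, such that $\ka$ and $\kb$ are isomorphic, as graded bundles,
over $W\cap(V\times C)$.
\end{sub}

\begin{proof}
Let $Y=\Isom(\ka,\kb)\to W$ be the scheme of isomorphisms of $G$-bundles.
\'Etale locally over $W$ it is $W\times G$, so it is smooth and affine over
$W$. The group $\Gm$ acts on $Y$, and the equivariant sections are the graded
isomorphisms. We are given such a section $s_0$ over $Z$. It identifies $Y|Z$
with the automorphism group scheme of $\ka|Z$, and hence identifies the pull
back $s_0^\ast T_{Y/W}$ of the relative tangent bundle equivariantly with
$\kt$.

\vskip2mm
(I) \textit{Formal extension.} We construct ideals
$0=J^{(0)}\subset J^{(1)}\subset\cdots$ of $R$, where $J^{(i)}$ is generated by
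$J^{(i-1)}$ and $h_i$ forms of degree $i$ (possibly zero), together with
equivariant sections $s_i$ of $Y$ over
\[
Z_i=Z\times\Spec R/(J^{(i)}+\fm^{i+1})\ \subset\ W,
\]
each extending the previous one.

Suppose that $J^{(i-1)}$ and $s_{i-1}$ have been found, and put
\[
Z'=Z\times\Spec R/(J^{(i-1)}+\fm^{i+1}),\qquad D=(R/J^{(i-1)})_i .
\]
The ideal of $Z_{i-1}$ in $Z'$ is $\ko_Z\otimes_k D$. It is annihilated by
$\fm$, so its square is zero, and the derivations with values in it which occur
in Lemma \ref{lift} are the sections of $\kt\otimes_kD$ of degree $0$. By that
lemma, $s_{i-1}$ extends over each affine scheme $Z'|U_a$ to an equivariant
section $\sigma_a$, and the differences
\[
\sigma_a-\sigma_b\in\kt(U_a\cap U_b)_{-i}\otimes_k D
\]
form a \v{C}ech cocycle. Choose cocycles $\xi^1,\dots,\xi^{h_i}$ of degree $-i$
which represent a basis of $\HH^1(Z,\kt)_{-i}$. After changing each $\sigma_a$
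by a suitable element of $\kt(U_a)_{-i}\otimes_kD$, we have
\[
\sigma_a-\sigma_b=\sum_{\nu=1}^{h_i}\xi^\nu_{ab}\otimes\bar f_\nu
\qquad\text{for all }a,b,
\]
where $\bar f_\nu\in D$ is the class of a form $f_\nu\in R_i$. Set
$J^{(i)}=J^{(i-1)}+(f_1,\dots,f_{h_i})$. Then $Z_{i-1}\subset Z_i\subset Z'$,
and the restrictions of the $\sigma_a$ to $Z_i$ glue to the required section
$s_i$.

\vskip2mm
(II) \textit{The formal extension is algebraic.} Let $J=\bigcup_iJ^{(i)}$ and
$C=\Spec R/J$. Since $\ko(Z)=k[V]$ has no elements of negative degree, the
restriction map
\[
\ko(V\times C)=k[V]\otimes_kR/J\ \longrightarrow\
k[V]\otimes_kR/(J+\fm^{i+1})=\ko(Z_i)
\]
is bijective in degrees $\leq i$. So for $y\in\ko(Y)$ homogeneous of degree
$d$, the compatible functions $s_i^\ast y$ are the restrictions of a unique
element of $\ko(V\times C)_d$. This defines a graded homomorphism of
$k[V\times M]$-algebras $\ko(Y)\to\ko(V\times C)$, that is, an equivariant
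morphism
\[
s:V\times C\longrightarrow\Spec\ko(Y)
\]
over $V\times M$. The part of $\Spec\ko(Y)$ lying over $W$ is $Y$ itself.
Indeed, if a principal open subset $\{f\neq0\}$ of $V\times M$ is contained in
$W$, then its preimage in $Y$ is affine, with coordinate ring $\ko(Y)_f$. Thus
$s$ restricts to an equivariant section of $Y$ over $W\cap(V\times C)$.
\end{proof}

\section{Proof of Theorem 1}\label{pthm}

Let $\kf$ be an extension of $\ke$ to $\P_{n+m}$, and let
$V=k^{n+1}\subset M=k^{n+m+1}$ be the affine cones over
$\P_n\subset\P_{n+m}$. Take
\[
W=\{(x,u)\in V\times M\ :\ x\neq0,\ x+u\neq0\},
\]
so that $Z=V\smallsetminus\{0\}$. Let $\ka$ be the pull back of $\widehat{\ke}$
under $(x,u)\mapsto x$, and let $\kb$ be the pull back of $\widehat{\kf}$ under
$(x,u)\mapsto x+u$. These are graded $G$-bundles over $W$, and both restrict to
$\widehat{\ke}$ over $Z$. The projection $Z\to\P_n$ is affine and the direct
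image of $\ko_Z$ is $\bigoplus_{d\in\mathbb Z}\ko(d)$, so
\[
\HH^1(Z,\ad(\widehat{\ke}))_{-i}=\HH^1(\P_n,\ad(\ke)(-i)).
\]
Hence the subscheme $C$ given by Lemma \ref{ext} is defined by at most
$h(\ke)<\dim M$ forms of positive degree. It therefore contains a $k$-point
$u\neq0$.

Fix this $u$. The open set $V'=\{x\in V: x+u\neq0\}$ contains the origin. Let
$\tau:V'\to M\smallsetminus\{0\}$ be the translation $x\mapsto x+u$.
Restricting the isomorphism of Lemma \ref{ext} to $W\cap(V\times\{u\})$, we get
\[
\widehat{\ke}\simeq\tau^\ast\widehat{\kf}\qquad\text{over } Z\cap V'.
\]
So $\widehat{\ke}$ and $\tau^\ast\widehat{\kf}$ glue to a principal $G$-bundle
over $Z\cup V'=V$. By Proposition 1, $\ke$ is split.\qed

\section{Proof of Theorem 2}

The inequality is the case $m=0$ of Theorem 1. Now let $n\geq3$, and let $\ke$
be the frame bundle of $T\P_n$. The Euler sequence, tensored with
$\Omega^1(-i)$, reads
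\[
0\to\Omega^1(-i)\to\Omega^1(1-i)^{\oplus(n+1)}\to\ad(\ke)(-i)\to0 .
\]
We have $\HH^2(\Omega^1(j))=0$ for all $j$, while $\HH^1(\Omega^1(j))$ is $k$
for $j=0$ and vanishes otherwise. It follows that $\HH^1(\ad(\ke)(-i))$ has
dimension $n+1$ for $i=1$ and vanishes for $i>1$. In particular $\ad(\ke)$ is
not a sum of line bundles, so $\ke$ is not split.\qed

\section{Proof of Proposition 1}\label{pprop}

Let $\ka$ be a principal $G$-bundle over $M=k^{n+1}$ which extends
$\widehat{\ke}$. Its total space is smooth and affine, and the complement of
$\widehat{\ke}$ in it has codimension $n+1\geq2$. Regular functions on a smooth
variety extend across closed subsets of codimension at least $2$. Hence the
action $\Gm\times\widehat{\ke}\to\widehat{\ke}$ extends to a morphism
$\Gm\times\ka\to\ka$. This morphism is an action, commutes with $G$, and covers
the scalar action on $M$, because these identities hold on dense open subsets.
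Thus $\ka$ is a graded $G$-bundle.

Choose a $k$-point $e$ in the fibre of $\ka$ over $0$. Then
$t\cdot e=e\lambda(t)$ for a homomorphism $\lambda:\Gm\to G$. Let
$\kb=M\times G$, graded by
\[
t\cdot(x,g)=(tx,\lambda(t)g).
\]
The map $g\mapsto eg$ is a graded isomorphism between the fibres of $\kb$ and
$\ka$ over $0$. Apply Lemma \ref{ext} with $Z=V=\{0\}$ and $W=M$. As $Z$ is a
point, $h=0$, and so $C=M$. Hence $\ka\simeq\kb$ as graded bundles over $M$.

Restrict this isomorphism to $M\smallsetminus\{0\}$ and divide by $\Gm$. We
obtain
\[
\ke\simeq\bigl((M\smallsetminus\{0\})\times G\bigr)/\Gm .
\]
Over the standard charts $\{x_a\neq0\}$ of $\P_n$ the right hand side has the
sections $[x/x_a,1]$, with transition functions $\lambda(x_b/x_a)$. These take
values in the torus $\lambda(\Gm)$, which is contained in a maximal torus of
$G$. Therefore $\ke$ is split.\qed

\end{document}
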